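\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{The Cauchy problem for the Einstein equations with electromagnetic inductions.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction.}

The Cauchy problem for the Einstein equations is well posed and causal, in vacuum and with the usual classical sources. In her account of these results Choquet-Bruhat\footnote{Choquet-Bruhat 2014, section 5.} records one exception, the charged fluid with electromagnetic inductions. On a given spacetime its equations\footnote{Pham 1956, Choquet-Bruhat 1966.} were found to be hyperbolic in the sense of Leray and Ohya, which gives solutions in Gevrey classes. Its natural stress-energy tensor, that of Minkowski, is not symmetric and cannot be a source of gravitation, and she regards the proposed symmetrizations as unsatisfactory.

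I show here, for a fluid without conductivity, that well posedness in Sobolev spaces selects exactly one symmetrization, that of Abraham.

\begin{enumerate}
\item With Abraham's tensor the coupled system is well posed and causal, and smooth data have a unique maximal development. For constant permittivity $\varepsilon$ and permeability $\mu$ with $\varepsilon\mu\geq1$, and for a class of nonlinear media, this holds \emph{for fields of arbitrary strength} (Proposition 2 and Theorem 1).
\item For any other symmetrization, in a linear or nonlinear medium, and for every $m\geq3$, there are $H^m$ data satisfying all the constraints which have no $H^m$ development, for any time and in any gauge (Theorem 2). It is assumed here that the equations can be solved for the time derivatives, which is automatic in weak fields.
\item In a linear medium, changing the magnetic stresses relative to the electric ones produces non real characteristic speeds in arbitrarily weak fields (Theorem 3).
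\end{enumerate}

Abraham's tensor has long been known to follow from an action principle\footnote{Gordon 1923. See also Dereli, Gratus and Tucker 2006, and the review by Obukhov 2008.}. The closest earlier work is that of Friedrichs\footnote{Friedrichs 1974, which I quote from memory. For the method see Friedrichs and Lax 1971, Ruggeri and Strumia 1981. The use of the divergence constraints in a symmetrization goes back to Godunov 1972.}, who put the laws of a polarized relativistic fluid in symmetric form, hyperbolic under a convexity hypothesis. I claim no novelty for the existence of such a form. The new point in the first result is an identity which proves positivity for every timelike covector, with no bound on the field. Among later works, Perlick\footnote{Perlick 2010.} characterizes symmetric hyperbolicity for the Maxwell equations in a prescribed medium. Gavassino and Shokri\footnote{Gavassino and Shokri 2023.} obtain stability and causality near equilibrium for charged fluids without polarization or magnetization, and leave the other cases open. I know of no earlier form of the second and third results.

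\section{Preliminary definitions}

The spacetime is four dimensional and oriented, with metric $g$ of signature $(-+++)$. A \textbf{state} of the fluid is $\Psi=(r,s,q,u,D,B)$. Here $r>0$ is the particle density, $s$ and $q$ are the entropy and the charge per particle, and $u$ is the future unit velocity. The inductions $D$ and $B$ are orthogonal to $u$, and I use vector notation in the rest space $u^\perp$.

A \textbf{medium} is given by its total energy density, a smooth rotation invariant function $\rho(r,s,D,B)$. I consider only states where $\rho_s>0$ and where the Hessian $M$ of $\rho$ with respect to $(r,D,B)$ is positive definite. Set
\begin{gather*}
E=\rho_D,\qquad H=\rho_B,\qquad w=r\rho_r,\qquad Y=E\times H,\\
P=w+E\cdot D+H\cdot B-\rho,\qquad \Pi=P\,\mathrm{Id}-E\otimes D-H\otimes B .
\end{gather*}
Rotation invariance gives $E\times D+H\times B=0$, so $\Pi$ is symmetric. The medium is \textbf{linear} if
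\begin{equation}\label{lin}
\rho=\rho_0(r,s)+\frac{|D|^2}{2\varepsilon}+\frac{|B|^2}{2\mu},
\end{equation}
with $\varepsilon,\mu$ positive functions of $(r,s)$. In general $\rho_0$ denotes $\rho$ at zero field. I assume $\partial_r\rho_0>0$. The sound speed $c$ is given by $c^2=r\partial_r^2\rho_0/\partial_r\rho_0$.

The antisymmetric tensors $F$ and $G$ have the rest frame components
\[
F^{0i}=E_i,\quad F^{ij}=\epsilon_{ijk}B_k,\qquad G^{0i}=D_i,\quad G^{ij}=\epsilon_{ijk}H_k .
\]
Minkowski's tensor, with the fluid included, has in this frame the energy density $\rho$, the stress $\Pi$, the energy flux $E\times H$ and the momentum density $D\times B$. Only the last two spoil its symmetry. A \textbf{symmetrization} is a tensor with rest frame components
\begin{equation}\label{T}
T^{00}=\rho,\qquad T^{0i}=T^{i0}=Q_i,\qquad T^{ij}=\Pi_{ij},
\end{equation}
where $Q(r,s,D,B)$ is any smooth, rotation covariant vector which is unchanged under $(D,B)\mapsto(-D,-B)$. \textbf{Abraham's tensor} is the case $Q=Y$. The symmetric part of Minkowski's tensor is the case $Q=\frac12(E\times H+D\times B)$.

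The equations are
\begin{equation}\label{sys}
\begin{gathered}
\mathrm{Einstein}(g)=T,\qquad \nabla_\beta T^{\alpha\beta}=0,\qquad \nabla_\alpha(ru^\alpha)=0,\\
dF=0,\qquad \nabla_\beta G^{\alpha\beta}=qru^\alpha .
\end{gathered}
\end{equation}
They imply $\nabla_uq=0$.

Let $m\geq3$ be an integer. \textbf{Data of class} $H^m$ on an oriented 3-manifold consist of a metric $\bar g\in H^{m+1}_{loc}$, an extrinsic curvature $K\in H^m_{loc}$ and a state $\Psi\in H^m_{loc}$. They must satisfy the Einstein constraints and the two Gauss laws.

A \textbf{local $H^m$ development} at a point is a solution of (\ref{sys}) on $[0,t_0]\times\Omega$ which induces the data at $t=0$, where $t_0>0$ and $\Omega$ is a coordinate ball around the point. I require $g$, all its first derivatives and $\Psi$ to be continuous and to belong to $L^\infty([0,t_0];H^m(\Omega))$. No gauge condition is imposed.

\section{Symmetric hyperbolic form.}

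Take geodesic coordinates at a point, with $u=\partial_t$ there, and write each field as its value at the point plus a first order variation. In the formulas below only the variations are differentiated. The formulas are exact at the point, since the matter equations are of first order.

Let $v,\delta D,\delta B,\delta E,\delta H$ be the variations of the spatial components of $u,D,B,E,H$. The variations of the electric and magnetic parts of $F$ and $G$, relative to the fixed frame, are
\begin{equation}\label{lab}
e=\delta E-v\times B,\quad b=\delta B+v\times E,\quad
d=\delta D-v\times H,\quad h=\delta H+v\times D .
\end{equation}
For any symmetric tensor with rest frame components $\rho,Q,\Pi$ one has
\begin{equation}\label{dT}
\begin{gathered}
\delta T^{00}=\delta\rho+2v\cdot Q,\qquad
\delta T^{0i}=(\delta Q+\rho v+\Pi v)_i,\\
\delta T^{ij}=\delta\Pi_{ij}+v_iQ_j+Q_iv_j .
\end{gathered}
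\end{equation}
Substitution of (\ref{lab}) and the symmetry of $\Pi$ give
\begin{align}
\delta\rho+2v\cdot Y&=\rho_r\delta r+\rho_s\delta s+E\cdot d+H\cdot b,\label{id1}\\
\delta Y+\rho v+\Pi v&=wv+e\times H+E\times h .\label{id2}
\end{align}

Until the end of section 5, $T$ is Abraham's tensor. By (\ref{id1}) and (\ref{id2}),
\begin{equation}\label{en}
\begin{split}
\nabla_\beta T^{0\beta}={}&\rho_r(\partial_t\delta r+r\dv v)+\rho_s\partial_t\delta s\\
&+E\cdot(\partial_td-\curl h)+H\cdot(\partial_tb+\curl e).
\end{split}
\end{equation}
Put $\pi=r\,\delta(\rho_r)-\rho_s\delta s$. Then $\delta P=\pi+D\cdot\delta E+B\cdot\delta H$, whence
\[
\dv\delta\Pi=\nabla\pi+D\times\curl\delta E+B\times\curl\delta H-E\dv\delta D-H\dv\delta B .
\]
By (\ref{lab}) the last two terms equal $-E\dv d-H\dv b+Y\times\curl v$. Since $Y\times\curl v=\nabla(Y\cdot v)-(Y\cdot\nabla)v$, we obtain
\begin{equation}\label{mom}
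\nabla_\beta T^{i\beta}=(\mathcal E-E\dv d-H\dv b)_i,
\end{equation}
where
\[
\mathcal E=\partial_t(\delta Y+\rho v+\Pi v)+\nabla(\pi+Y\cdot v)+Y\dv v
+D\times\curl\delta E+B\times\curl\delta H .
\]
I call \textbf{reduced system} the following covariant set of twelve equations:
\begin{equation}\label{red}
\begin{gathered}
\partial_t\delta r+r\dv v=0,\qquad \partial_td-\curl h=0,\qquad \partial_tb+\curl e=0,\\
\mathcal E=qrE,\qquad \partial_t\delta s=0,\qquad \partial_t\delta q=0 .
\end{gathered}
\end{equation}
By (\ref{en}), (\ref{mom}) and $\rho_s>0$, every solution of (\ref{sys}) satisfies it.

Set $\eta=(\pi/r,\delta E,\delta H)$. Then $(\delta r,\delta D,\delta B)$ equals $M^{-1}\eta$ plus a multiple of $\delta s$. Hence $\xi=(\eta,v,\delta s,\delta q)$ is a system of linear coordinates on the variations.

\medskip\noindent\textbf{Proposition 1.} \emph{The reduced system is symmetric. The quadratic forms of the coefficient of $\partial_t$, and of the symbol in a spatial direction $n$, are}
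\begin{align*}
\mathcal A^0={}&\eta\cdot M^{-1}\eta+2v\cdot(\delta E\times H+E\times\delta H)
+v\cdot(\rho v+\Pi v)+\delta s^2+\delta q^2,\\
\mathcal A(n)={}&2(n\cdot v)(\pi+Y\cdot v)\\
&+2n\cdot\big[\delta E\times\delta H+\delta E\times(v\times D)+\delta H\times(v\times B)\big].
\end{align*}

\noindent\emph{Proof.} Using $\partial_t\delta s=0$, replace $\partial_t(\delta r,\delta D,\delta B)$ by $M^{-1}\partial_t\eta$. Pair the equations (\ref{red}), in the order written, with the components of a second variation $\xi'$. The time derivatives give the polar form of $\mathcal A^0$, because
\[
-\delta E'\cdot(v\times H)+\delta H'\cdot(v\times E)=v\cdot(\delta E'\times H+E\times\delta H').
\]
The space derivatives, with $\nabla$ replaced by $n$, give the polar form of $\mathcal A(n)$. Indeed the two terms containing $D$ are
\begin{align*}
-\delta E'\cdot(n\times(v\times D))&=n\cdot(\delta E'\times(v\times D)),\\
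v'\cdot(D\times(n\times\delta E))&=n\cdot(\delta E\times(v'\times D)).
\end{align*}
The terms containing $B$ are treated in the same way. The remaining ones are
\[
(n\cdot v)(\pi'+Y\cdot v')+(n\cdot v')(\pi+Y\cdot v)
+n\cdot(\delta E'\times\delta H+\delta E\times\delta H').\quad\square
\]

\section{Causality in strong fields.}

I call a state \textbf{causal} if $\mathcal A^0$ is positive definite and $\mathcal A^0\geq\mathcal A(n)$ for every unit vector $n$. The symbol $\omega\mathcal A^0+\mathcal A(n)$ is then positive definite whenever $\omega>|n|$, that is on a whole half cone of timelike covectors. The condition does not involve $u$ or $q$.

\medskip\noindent\textbf{Proposition 2.} \emph{(a) Let $\rho=\rho_0(r,s)+\rho_1(s,|D|)+\rho_2(s,|B|)$, and write $D=\varepsilon E$, $B=\mu H$. Suppose that $\varepsilon$ is nondecreasing in $|D|$, that $\mu$ is nondecreasing in $|B|$, and that}
\[
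c\leq1,\qquad \varepsilon\mu\geq1 .
\]
\emph{Then every state is causal, whatever the size of the field.}

\emph{(b) Let $\rho$ be given by (\ref{lin}) up to terms of fourth order in the field, with arbitrary $\varepsilon(r,s)$, $\mu(r,s)$. Where $c<1$ and $\varepsilon\mu>1$, all states with sufficiently weak field are causal.}

\medskip\noindent\emph{Proof.} (a) The Hessian of $\rho_1$ has the eigenvalue $1/\varepsilon$ orthogonally to $D$. Along $D$ its eigenvalue is $\partial(|D|/\varepsilon)/\partial|D|\leq1/\varepsilon$. The analogous statement holds for $\rho_2$, and $M$ is block diagonal and positive. Therefore
\[
\eta\cdot M^{-1}\eta\geq\frac{\pi^2}{wc^2}+\varepsilon|\delta E|^2+\mu|\delta H|^2 .
\]
Moreover $v\cdot(\rho v+\Pi v)=w|v|^2+\varepsilon|v\times E|^2+\mu|v\times H|^2$. Put
\[
\chi=\varepsilon-\frac1\mu\geq0,\qquad z=v\times E,\qquad \hat b=\mu\,\delta H+z .
\]
Expanding the squares, with $e=\delta E-\mu\,v\times H$, one finds
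\begin{align*}
\frac{|e|^2+|\hat b|^2}{\mu}+\chi\big(|\delta E|^2+|z|^2\big)
={}&\varepsilon|\delta E|^2+\mu|\delta H|^2+\varepsilon|v\times E|^2+\mu|v\times H|^2\\
&+2v\cdot(\delta E\times H+E\times\delta H).
\end{align*}
Since $(v\times H)\times(v\times E)=-(Y\cdot v)v$, one also finds
\[
\frac{e\times\hat b}{\mu}+\chi\,\delta E\times z
=\delta E\times\delta H+\delta E\times(v\times D)+\delta H\times(v\times B)+(Y\cdot v)v .
\]
Consequently, for every $n$,
\begin{equation}\label{squares}
\begin{split}
\mathcal A^0-\mathcal A(n)\geq{}&\Big[\frac{\pi^2}{wc^2}+w|v|^2-2\pi\,n\cdot v\Big]
+\frac1\mu\Big[|e|^2+|\hat b|^2-2n\cdot(e\times\hat b)\Big]\\
&+\chi\Big[|\delta E|^2+|z|^2-2n\cdot(\delta E\times z)\Big]+\delta s^2+\delta q^2 .
\end{split}
\end{equation}
Each bracket is nonnegative when $|n|\leq1$. For $n=0$ the right side vanishes only if $\pi,v,e,\hat b,\delta s,\delta q$ vanish, that is if $\xi=0$.

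(b) At zero field (\ref{squares}) still holds. Its right side is positive definite for $|n|\leq1$ when $c<1$ and $\chi>0$. The conclusion follows by continuity. $\square$

\medskip
Part (a) covers constant $\varepsilon$ and $\mu$. In that case its two inequalities are also necessary, since $c$ and $(\varepsilon\mu)^{-1/2}$ are characteristic speeds at zero field. It also covers the Kerr law $D=(\varepsilon_0+\alpha|E|^2)E$ with $\alpha\geq0$.

\section{Local existence and global uniqueness.}

Let $\mathcal U$ be an open set of causal states, defined by rotation invariant conditions on $(r,s,D,B)$. For the media of Proposition 2(a) one may take all states.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $T$ be Abraham's tensor. Data of class $H^m$, $m\geq3$, with values in $\mathcal U$ have a local $H^m$ development at every point. It is unique in harmonic coordinates with given initial lapse and shift, and its domain of dependence is determined by the light cone. Smooth data have a smooth maximal globally hyperbolic development with values in $\mathcal U$, unique up to isomorphism.}

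\medskip\noindent\emph{Proof.} On a coordinate ball take initial lapse $1$ and shift $0$. Choose $\partial_tg_{0\alpha}$ so that the harmonicity conditions hold at $t=0$. Represent $\Psi$ by its components in an orthonormal frame which depends smoothly and algebraically on $g$. Its covariant and partial derivatives then differ by smooth functions of $(g,\partial g,\Psi)$.

Write the harmonically reduced Einstein equations as a first order symmetric hyperbolic system for $(g,\partial g)$\footnote{Fischer and Marsden 1972.}. Their source contains no derivative of $\Psi$. By Proposition 1, they form with (\ref{red}) a quasilinear symmetric hyperbolic system with block diagonal principal part. Such a system, in three space dimensions, has for $H^m$ data with $m\geq3$ a unique local solution in $C^0H^m$, which is smooth if the data are\footnote{Kato 1975.}. The matter symbol is definite on timelike covectors, so the energy inequality holds in lens shaped regions with spacelike boundary. This gives the statement on the domain of dependence.

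It remains to recover (\ref{sys}). By (\ref{red}) the Maxwell equations hold orthogonally to $u$, so that
\[
\nabla_\beta G^{\alpha\beta}-qru^\alpha=\gamma_1u^\alpha,\qquad
\nabla_\beta{}^*F^{\alpha\beta}=\gamma_2u^\alpha
\]
for two functions $\gamma_1,\gamma_2$. The reduced system also gives $\nabla_\alpha(qru^\alpha)=0$. Taking divergences, we get $\nabla_\alpha(\gamma_iu^\alpha)=0$. The Gauss laws say that the normal components of $\gamma_iu$ vanish initially. Hence $\gamma_i=0$ initially, and then everywhere.

Now (\ref{en}) and (\ref{mom}) give $\nabla_\beta T^{\alpha\beta}=0$. By the Bianchi identities the harmonicity functions satisfy a homogeneous linear wave system. Their Cauchy data vanish by the Einstein constraints. They are therefore zero, and (\ref{sys}) holds.

Conversely, any smooth development satisfies the same hyperbolic system in harmonic coordinates. Two developments are thus isomorphic near the initial manifold. Local existence and local geometric uniqueness hold on every spacelike hypersurface, and these are the properties of the equations used in the construction of the maximal development\footnote{Choquet-Bruhat and Geroch 1969; see also Sbierski 2016.}. $\square$

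\section{Constraints and non existence.}

In this section $T$ is any symmetric tensor depending smoothly and covariantly on $(r,s,u,D,B)$. In an orthonormal frame consider the eleven densities
\[
C=(ru^0,\ T^{00},\ T^{0i},\ G^{0i},\ F^{23},F^{31},F^{12}).
\]
In flat space, with $q=0$, the matter equations consist of conservation laws $\partial_tC+\partial_j\Phi^j=0$ and of the two Gauss laws. In the rest frame of a state, with $n=(1,0,0)$,
\begin{equation}\label{CPhi}
\delta C=(\delta r,\delta T^{00},\delta T^{0i},d,b),\qquad
\delta\Phi^1=(rv_1,\delta T^{01},\delta T^{1i},-n\times h,n\times e).
\end{equation}

I call the state \textbf{regular} if $\delta C$ determines the variation of $(r,s,u,D,B)$. Otherwise the spacelike plane $u^\perp$ is characteristic, which already excludes a causal hyperbolic evolution. For every symmetrization, states with weak field are regular, because at zero field $\delta C=(\delta r,\delta\rho_0,wv,\delta D,\delta B)$.

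Near a regular state the fluxes $\Phi^j$ are functions of $C$. The matrix $\partial\Phi^1/\partial C$ takes its values in the nine dimensional space $W=\{d_1=b_1=0\}$. Let $A$ be its restriction to $W$. It describes the plane waves which obey the Gauss laws, and does not depend on a choice of reduced system.

The next lemma turns a defect of $A$ into non existence for the full Einstein system\footnote{For linear systems the necessity of a diagonalizable symbol is classical, see Strang 1966. For nonlinear systems with non real roots see M\'etivier 2006, and Lerner, Nguyen and Texier 2015. Testing the equation against localized oscillations is an idea of this literature.}.

\medskip\noindent\textbf{Lemma.} \emph{Let $\Psi_0$ be a regular state with $q=0$. Let $\ell$ be a complex valued linear form on $W$ in which the coefficient of $\delta T^{02}$ is not zero. Suppose that either}
\begin{itemize}
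\item[(i)] \emph{$\ell A=0$ and $\ell=\ell'A$ for some linear form $\ell'$, or}
\item[(ii)] \emph{$\ell A=\lambda\ell$ with $\operatorname{Im}\lambda>0$.}
\end{itemize}
\emph{Then for every $m\geq3$ there are data of class $H^m$ on a ball, with values arbitrarily near $\Psi_0$, which have no local $H^m$ development at the centre.}

\medskip\noindent\emph{Proof. Construction of the data.} Fix a real $\zeta\in C_c^\infty(\{\frac12<|x|<1\})$ with $\|\zeta\|_{L^2}=1$. Put
\[
\zeta_k(x)=k^{3/4}\zeta(k^{1/2}x),\qquad k_j=4^j,\qquad
f=\sum_{j\geq1}j^{-1}k_j^{-m}\,\zeta_{k_j}(x)\cos(k_jx^1).
\]
The terms have disjoint supports and $H^m$ norms $O(1/j)$. Thus $f\in H^m$, and $f(0)=0$.

Let $C_0$ be the densities of $\Psi_0$ in its rest frame, and let $U$ be the basis vector of the component $T^{02}$. With $\mathcal L$ the Euclidean conformal Killing operator, I look for data
\[
\bar g_{ij}=\varphi^4\delta_{ij},\qquad K=\varphi^{-2}\mathcal LX,\qquad q=0,\qquad
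C=\varphi^{-4}C_0+fU .
\]
Here $C$ refers to the unit normal and the frame $\varphi^{-2}\partial_i$. The factor $\varphi^{-4}$ makes both Gauss laws hold identically. With the appropriate sign convention for $K$, the Einstein constraints are
\begin{equation}\label{con}
8\Delta\varphi+|\mathcal LX|^2\varphi^{-7}=-2\varphi^5T^{00},\qquad
(\dv\mathcal LX)_i=\varphi^8T^{0i}.
\end{equation}

Rescale the ball $|x|<a$ to the unit ball. This multiplies the right sides of (\ref{con}) by $a^2$. The function $f(a\,\cdot)$ stays bounded in $H^m$ as $a\to0$, and tends to zero uniformly. The operators $\Delta$ and $\dv\mathcal L$ are elliptic with constant coefficients, so they have bounded right inverses $H^m\to H^{m+2}$ on the unit ball. That of $\Delta$ can be normalized to give functions vanishing at the origin.

Since $H^m$ is an algebra, the contraction principle gives, for small $a$, a solution with $(\varphi-1,X)=O(a^2)$ in $H^{m+2}$ and $\varphi(0)=1$. Then $C$ is near $C_0$ and determines $\Psi\in H^m$, with $\Psi(0)=\Psi_0$. Fix such an $a$ and return to the original coordinates.

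\emph{A necessary condition.} Suppose that a local $H^m$ development exists, with lapse $N$ and shift $\beta$. Use the frame made of the unit normal to the slices and of the Gram--Schmidt orthonormalization of the $\partial_i$. Near the origin the conservation laws read
\[
\partial_tC+L^j\partial_jC=R .
\]
The coefficients $L^j$ are smooth functions of $(g,C)$, and $R$ is a smooth function of $(g,\partial g,\Psi)$. They all belong to $L^\infty H^m$. By the equation $C$ is Lipschitz in $(t,x)$, hence so are the $L^j$. At the origin
\[
L^1=-\beta^1_0\,\mathrm{Id}+N_0\,\partial\Phi^1/\partial C,\qquad N_0>0 .
\]
By the Moser commutator inequality, $Z=\partial_1^mC\in L^\infty L^2$ satisfies
\begin{equation}\label{Z}
\partial_tZ+\partial_j(L^jZ)\in L^\infty L^2 .
\end{equation}

For large $k$ and $0\leq t\leq\tau:=k^{-3/4}$ set
\[
I(t)=\int Z(t,x)\,\zeta_k(x)\,e^{-ik(x^1+\beta_0^1t)}\,dx .
\]
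This function is bounded uniformly in $k$. It is continuous in $t$, as one sees by moving the derivatives onto the test function. On the support of the integrand $L^j-L^j(0,0)=O(k^{-1/2})$, and $\|\nabla\zeta_k\|_{L^2}=O(k^{1/2})$. So (\ref{Z}) gives
\[
\dot I=-ikN_0\,\frac{\partial\Phi^1}{\partial C}(C_0)\,I+O(k^{1/2}).
\]
The same test, applied to the $m$-th derivative of the Gauss laws, shows that the components $d_1$ and $b_1$ of $I$ are $O(k^{-1/2})$. If $J$ denotes the other nine components, we have
\[
\dot J=-ikN_0AJ+O(k^{1/2}),\qquad J=O(1).
\]
In case (i) it follows that
\[
\ell J(t)=\ell J(0)+O(k^{1/2}t),\qquad \frac{d}{dt}\,\ell'J=-ikN_0\,\ell J+O(k^{1/2}).
\]
Integration up to $\tau$ gives $k\tau|\ell J(0)|=O(1+k^{1/2}\tau+k^{3/2}\tau^2)=O(1)$. In case (ii), Duhamel's formula gives
\[
|\ell J(0)|\leq e^{-kN_0\tau\operatorname{Im}\lambda}|\ell J(\tau)|+O(k^{-1/2}).
\]
In both cases
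\begin{equation}\label{nec}
\ell J(0)=O(k^{-1/4}).
\end{equation}

\emph{Contradiction.} Take $k=k_j$. Since $\varphi\in H^{m+1}$, one integration by parts shows that $\varphi^{-4}C_0$ contributes $O(k_j^{-1/2})$ to $J(0)$. Only the $j$-th term of $f$ meets the support of $\zeta_{k_j}$, and it contributes $j^{-1}(i^m/2+o(1))U$. As $\ell U\neq0$, the number $|\ell J(0)|$ is of order $1/j$. This contradicts (\ref{nec}). $\square$

\section{Other symmetrizations.}

The following theorem allows the energy density and the pressure to be changed as well.

\medskip\noindent\textbf{Theorem 2.} \emph{In any medium, let $T$ have the rest frame components}
\[
T^{00}=\tilde\rho,\qquad T^{0i}=Q_i,\qquad T^{ij}=\tilde P\delta_{ij}-E_iD_j-H_iB_j,
\]
\emph{with $Q$ as in section 2 and with $\tilde\rho,\tilde P$ smooth rotation invariant functions of $(r,s,D,B)$. Suppose that $Q\neq E\times H$ at a regular state with $q=0$. Then for every $m\geq3$ there are data of class $H^m$, with values arbitrarily near that state, which at some point have no local $H^m$ development.}

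\medskip\noindent\emph{Proof. Choice of a state and of axes.} The derivative of $E\cdot B$ with respect to $D$, in the direction $B\neq0$, is positive because $M>0$. After moving the state slightly we may therefore assume
\[
D\times B\neq0,\qquad E\cdot B\neq0,\qquad Q\neq Y .
\]
Take the third axis along $D\times B$. Let $\sigma$ be the half turn about this axis followed by the change of sign of the field. It is a symmetry of the equations and it fixes the state. Hence $E$ and $H$ lie in the plane $x^3=0$, while $Q$ and $Y$ are along the third axis.

We have $Y\neq0$. Otherwise $E$ and $H$ would lie on one line of that plane. An infinitesimal rotation about this line would change $(D,B)$ without changing $(E,H)$, contrary to $M>0$. The same remarks apply to neighbouring states. Thus $Q=\kappa Y$ near our state, for a smooth function $\kappa\neq1$.

The restriction of $E\otimes D+H\otimes B$ to the plane is not a multiple of the identity. Indeed, in terms of $2\times2$ matrices, $(E\ H)(D\ B)^t=\alpha\,\mathrm{Id}$ would imply $(D\ B)^t(E\ H)=\alpha\,\mathrm{Id}$, hence $B\cdot E=0$. So the first axis can be chosen such that
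\[
\Pi_{12}\neq0 .
\]

The symmetry $\sigma$ splits $W$ into an even part $W_+$ and an odd part $W_-$. It reverses $n$, so $A$ maps $W_\pm$ into $W_\mp$. The odd variations are those with $\delta r=\delta s=v_3=0$ and with $\delta D,\delta B$ along the third axis. For them $e$ and $h$ are also along the third axis.

\emph{The map $A$ is injective on $W_-$.} Consider an odd variation with $\delta\Phi^1=0$. By (\ref{CPhi}), $v_1=0$ and $e=h=0$. Then (\ref{id2}) gives $\delta Y_1=-\Pi_{12}v_2$. Since $Y_1=0$ we have $\delta Q_1=\kappa\,\delta Y_1$, and (\ref{dT}) gives
\[
0=\delta T^{01}=(1-\kappa)\,\Pi_{12}\,v_2 .
\]
Hence $v=0$, then $\delta E=\delta H=0$, and finally $\delta D=\delta B=0$.

\emph{A form annihilated by $A$.} Let
\[
\ell=\delta T^{02}+D_1b_3-B_1d_3 .
\]
By (\ref{CPhi}), $\ell A=\delta T^{12}+D_1e_2+B_1h_2$. Since $Q_1=Q_2=0$, formula (\ref{dT}) gives $\delta T^{12}=-\delta(E_2D_1+H_2B_1)$. On $W$ we have, by (\ref{lab}),
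\[
\delta E_2=e_2+v_3B_1,\quad \delta H_2=h_2-v_3D_1,\quad
\delta D_1=-v_3H_2,\quad \delta B_1=v_3E_2 .
\]
The terms in $v_3$ cancel and $\delta T^{12}=-D_1e_2-B_1h_2$. Thus $\ell A=0$.

The form $\ell$ vanishes on $W_+$. By injectivity there is a form $\ell'$ on $W_+$ such that $\ell'A=\ell$ on $W_-$. Extend $\ell'$ by zero on $W_-$. Then $\ell'A=\ell$ on all of $W$, and case (i) of the Lemma applies. $\square$

\medskip\noindent\textbf{Corollary.} \emph{Let $\mathcal U$ be as in section 5, and let $m\geq3$. For a symmetrization of Minkowski's tensor the following are equivalent.}
\begin{itemize}
\item[(a)] \emph{All states of $\mathcal U$ are regular, and all data of class $H^m$ with values in $\mathcal U$ have local $H^m$ developments.}
\item[(b)] \emph{The tensor is Abraham's on $\mathcal U$.}
\end{itemize}

\noindent\emph{Proof.} By Theorems 1 and 2 it only remains to see that causal states are regular for Abraham's tensor. If $\delta C=0$, then $\delta s=0$ by (\ref{id1}). Taking $\delta q=0$, we have
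\[
\mathcal A^0(\xi)=\pi\,\delta r/r+\delta E\cdot d+\delta H\cdot b+v_i\,\delta T^{0i}=0,
\]
so that $\xi=0$. $\square$

\medskip
The symmetric part of Minkowski's tensor has a worse defect in strong fields. Let $\varepsilon,\mu$ be constant with $\varepsilon\mu>1$. Then $Q=(1+\theta)Y$ with $\theta=\frac12(\varepsilon\mu-1)=\frac12\mu\chi$. Let $p=r\partial_r\rho_0-\rho_0$ and $\Gamma=p_s/\rho_s$.

Take $B=0$ and $E$ along the second axis. Consider a wave of speed $\lambda$ in the direction $n$, with $v,e,h$ along the first, second and third axes. In terms of these scalar components, $\delta\Phi^1=\lambda\,\delta C$ reads
\begin{gather*}
\lambda\,\delta r=rv,\qquad h=\lambda\varepsilon e,\qquad e=\lambda\mu(h-\chi Ev),\qquad
\lambda\rho_s\delta s=\theta E(h-Dv),\\
\lambda\big(wv+Eh+\theta E(h-Dv)\big)=\delta p+De .
\end{gather*}
For $\lambda\neq0$ elimination gives
\[
(1-\varepsilon\mu\lambda^2)\big[wc^2-\Gamma\theta ED-\lambda^2(w-\theta ED)\big]
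-\varepsilon\mu\chi E^2\lambda^2\big[1+\Gamma\theta-(1+\theta)\lambda^2\big]=0 .
\]
The coefficient of $\lambda^4$ is $\varepsilon\mu(w+\frac12\chi E^2)>0$, and the constant term is $wc^2-\Gamma\theta ED$. One root $\lambda^2$ is therefore negative as soon as $\Gamma\theta ED>wc^2$. Beyond this threshold the characteristic speeds are not all real.

\section{Other stresses.}

One could try to change the stresses too. In a linear medium, every rotation covariant symmetric tensor whose electromagnetic part is quadratic in the field has rest frame components of the form
\begin{equation}\label{gen}
\begin{gathered}
T^{00}=\tilde\rho,\qquad T^{0i}=\kappa\,(E\times H)_i,\\
T^{ij}=\tilde P\delta_{ij}-a_1E_iD_j-a_2H_iB_j-a_3(E_iB_j+B_iE_j).
\end{gathered}
\end{equation}
Here $\kappa,a_1,a_2,a_3$ are functions of $(r,s)$, and $\tilde\rho,\tilde P$ are scalars which reduce to $\rho,P$ at zero field. As before, states with weak field are regular.

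\medskip\noindent\textbf{Theorem 3.} \emph{If $a_1\neq a_2$ or $a_3\neq0$ at some $(r,s)$, there are states with arbitrarily weak field which have non real characteristic speeds. Near these states, for every $m\geq3$, some data of class $H^m$ have no local $H^m$ development.}

\emph{Consequently, suppose that $a_1=1$, which is Maxwell's stress in a purely electric field, and that for some $m\geq3$ all $H^m$ data with weak field have local $H^m$ developments. Then $a_2=\kappa=1$ and $a_3=0$. The tensor differs from Abraham's at most by a tensor of perfect fluid form.}

\medskip\noindent\emph{Proof.} Take $q=0$ and all the fields along $n$, and denote their components by $E,D,H,B$. The number
\[
\gamma=(a_1-a_2)DB+a_3(B^2-\mu ED)
\]
is nonzero for suitable, arbitrarily small, $E$ and $B$.

By axial symmetry the transverse variations decouple from the others. Identify transverse vectors with complex numbers, so that $n\times$ is multiplication by $i$. Then (\ref{lab}) and (\ref{dT}) give $\delta E=e-iBv$, $\delta H=h+iDv$, and
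\begin{gather*}
\delta T^{0\perp}=\big(\tilde\rho+\tilde P-\kappa ED-\kappa HB\big)v-\kappa H(ie)+\kappa E(ih),\\
id=\varepsilon(ie)+\chi Bv,\qquad ib=\mu(ih)-\mu\chi Ev .
\end{gather*}
In the variables $(v,ie,ih)$ these three densities are given by a real matrix, which is invertible by regularity. Their fluxes are
\[
\delta T^{1\perp}=i\gamma v-(a_1D+a_3B)e-(a_2B+a_3\mu E)h,\qquad -i(ih),\qquad i(ie).
\]
The matrix of the fluxes has determinant $-i\gamma$. The product of the three transverse eigenvalues is thus purely imaginary and nonzero. One of them, $\lambda$, is not real.

Let $\ell=\alpha_0\,\delta T^{0\perp}+\alpha_1d+\alpha_2b$ be a corresponding left eigenvector. If $\alpha_0$ were zero, the equation $\ell A=\lambda\ell$ at $v=0$ would give
\[
i\alpha_2=\lambda\varepsilon\alpha_1,\qquad -i\alpha_1=\lambda\mu\alpha_2 ,
\]
hence $\varepsilon\mu\lambda^2=1$, which is excluded. So $\alpha_0\neq0$. Replacing $\ell$ by its conjugate if necessary, we may assume $\operatorname{Im}\lambda>0$. Case (ii) of the Lemma applies.

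Finally, when $a_1=a_2=1$ and $a_3=0$, Theorem 2 forces $\kappa=1$. $\square$

\medskip
For instance the vacuum Maxwell tensor of $F$ has $a_1=1/\varepsilon$ and $a_2=\mu$. Added to the tensor of a perfect fluid, it gives a non hyperbolic system whenever $\varepsilon\mu\neq1$.

\section{Open problems.}

Theorem 2 proves a loss of regularity at every Sobolev order. It does not decide whether, for a wrong momentum density and in weak fields, there are $C^\infty$ data without a smooth development. Theorems 2 and 3 do not determine the scalars $\tilde\rho$ and $\tilde P$. I have not treated dispersion, boundaries with vacuum, or finite conductivity. The usual formulations of the last are only weakly hyperbolic even without inductions\footnote{Schoepe, Hilditch and Bugner 2017.}.

\begin{center}
\textbf{References}
\end{center}

M. Abraham, \textit{Zur Elektrodynamik bewegter K\"orper}, Rend. Circ. Mat. Palermo \textbf{28}, 1--28, 1909.

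Y. Choquet-Bruhat, \textit{Etude des \'equations des fluides charg\'es relativistes inductifs et conducteurs}, Comm. Math. Phys. \textbf{3}, 334--357, 1966.

Y. Choquet-Bruhat, \textit{Beginnings of the Cauchy problem}, arXiv:1410.3490, 2014.

Y. Choquet-Bruhat and R. Geroch, \textit{Global aspects of the Cauchy problem in General Relativity}, Comm. Math. Phys. \textbf{14}, 329--335, 1969.

T. Dereli, J. Gratus and R. W. Tucker, \textit{The covariant description of electromagnetically polarizable media}, arXiv:math-ph/0610078, 2006.

A. Fischer and J. Marsden, \textit{The Einstein evolution equations as a first-order quasi-linear symmetric hyperbolic system I}, Comm. Math. Phys. \textbf{28}, 1--38, 1972.

K. O. Friedrichs, \textit{On the laws of relativistic electro-magneto-fluid dynamics}, Comm. Pure Appl. Math. \textbf{27}, 749--808, 1974.

K. O. Friedrichs and P. D. Lax, \textit{Systems of conservation equations with a convex extension}, Proc. Nat. Acad. Sci. USA \textbf{68}, 1686--1688, 1971.

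L. Gavassino and M. Shokri, \textit{Stability of multicomponent Israel-Stewart-Maxwell theory for charge diffusion}, arXiv:2307.11615, 2023.

S. K. Godunov, \textit{Symmetric form of the equations of magnetohydrodynamics}, Numerical Methods for Mechanics of Continuum Medium \textbf{1}, 26--34, 1972.

W. Gordon, \textit{Zur Lichtfortpflanzung nach der Relativit\"atstheorie}, Ann. Physik \textbf{72}, 421--456, 1923.

T. Kato, \textit{The Cauchy problem for quasi-linear symmetric hyperbolic systems}, Arch. Rat. Mech. Anal. \textbf{58}, 181--205, 1975.

N. Lerner, T. Nguyen and B. Texier, \textit{The onset of instability in first-order systems}, arXiv:1504.04477, 2015.

G. M\'etivier, \textit{Remarks on the well-posedness of the nonlinear Cauchy problem}, arXiv:math/0611441, 2006.

H. Minkowski, \textit{Die Grundgleichungen f\"ur die elektromagnetischen Vorg\"ange in bewegten K\"orpern}, Nachr. Ges. Wiss. G\"ottingen, 53--111, 1908.

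Y. N. Obukhov, \textit{Electromagnetic energy and momentum in moving media}, arXiv:0808.1967, 2008.

V. Perlick, \textit{On the hyperbolicity of Maxwell's equations with a local constitutive law}, arXiv:1011.2536, 2010.

M. Q. Pham, \textit{Etude \'electrodynamique et thermodynamique d'un fluide relativiste charg\'e}, J. Rat. Mech. Anal. \textbf{5}, 473--538, 1956.

T. Ruggeri and A. Strumia, \textit{Main field and convex covariant density for quasi-linear hyperbolic systems: relativistic fluid dynamics}, Ann. Inst. H. Poincar\'e A \textbf{34}, 65--84, 1981.

J. Sbierski, \textit{On the existence of a maximal Cauchy development for the Einstein equations: a dezornification}, Ann. Henri Poincar\'e \textbf{17}, 301--329, 2016.

A. Schoepe, D. Hilditch and M. Bugner, \textit{Revisiting hyperbolicity of relativistic fluids}, arXiv:1712.09837, 2017.

G. Strang, \textit{Necessary and insufficient conditions for well-posed Cauchy problems}, J. Differential Equations \textbf{2}, 107--114, 1966.

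\end{document}
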